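# A short proof of the Crisp–Laca theorem on graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisp and Laca proved that a graph product of quasi-lattice ordered groups is quasi-lattice ordered and that, when the factors are amenable groups, its Toeplitz algebra is universal and satisfies a uniqueness theorem. We give a short self-contained proof at full generality. It uses no normal form for graph products, no recursive formula for least upper bounds, and no controlled maps. It also shows that the positive cone embeds in an amenable group.

## 1. Introduction

### Definitions

An *ordered group* $(G,P)$ is a group $G$ with a submonoid $P$ such that $P\cap P^{-1}=\{1\}$. We write $g\le g'$ if $g'\in gP$. It is *quasi-lattice ordered* if any two elements with a common upper bound have a least one, their *join* $g\vee g'$. Equivalently, each $gP\cap g'P$ is empty or of the form $zP$.

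For a representation $V$ of $P$ by isometries, put $E_x=V_xV_x^*$. Following Nica [N], $V$ is *covariant* if $E_xE_y=E_{x\vee y}$ for all $x,y\in P$, where the right side is $0$ if there is no common upper bound. The main example is the *Toeplitz representation* $T_x\delta_y=\delta_{xy}$ on $\ell^2(P)$, for which $T_xT_x^*$ is the projection onto $\ell^2(xP)$.

Let $C^*(G,P)$ be the C\*-algebra generated by a universal covariant representation, and let $\pi_V$ be its representation induced by $V$. The pair $(G,P)$ is *Nica amenable* if $\pi_T$ is faithful.

Fix a simple graph, finite or infinite. Write $u\sim v$ if the vertices $u,v$ are adjacent, and $u\perp v$ if they are distinct and not adjacent. Given an ordered group $(G_v,P_v)$ at each vertex, the *graph product* $G$ is the free product of the $G_v$ modulo the relations that $G_u$ commutes with $G_v$ when $u\sim v$. Its cone $P$ is the submonoid generated by the $P_v$.

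A *$v$-letter* is an element of $G_v\setminus\{1\}$. It is *positive* if it lies in $P_v$. A *compatible family* consists of covariant representations of all the $P_v$ on one Hilbert space such that, for positive letters $a\in P_u$ and $b\in P_v$,

$$
V_aV_b=V_bV_a\ \text{ and }\ V_a^*V_b=V_bV_a^*\quad\text{if }u\sim v,
\qquad\quad V_a^*V_b=0\quad\text{if }u\perp v .
$$

**Theorem.** *Let $(G,P)$ be a graph product of quasi-lattice ordered groups $(G_v,P_v)$.*

**(A)** *$(G,P)$ is quasi-lattice ordered.*

**(B)** *Every compatible family extends uniquely to a covariant representation of $P$, and every covariant representation of $P$ arises in this way.*

*Suppose also that each $G_v$ is amenable, or merely that each $P_v$ embeds in an amenable group. Then:*

**(C)** *$P$ embeds in an amenable group, and $(G,P)$ is Nica amenable.*

**(D)** *For covariant $V$, the representation $\pi_V$ is faithful if and only if $\prod_{a\in F}(1-V_aV_a^*)\ne0$ for every finite set $F$ of positive letters. Any two compatible families with this property generate canonically isomorphic C\*-algebras.*

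This contains Theorems 10, 20 and 21 of Crisp and Laca [CL]. Their Theorem 24, on right-angled Artin groups, is deduced in Section 6. Their separate negative result on finite-type Artin groups is not discussed here.

### Previous proofs

The proof in [CL] starts from Green's normal form theorem [G] and develops a calculus of initial and final syllables. Part (A) comes from an analysis of reduced fractions $ab^{-1}$. A recursive formula for joins is proved next, and is used in two further case analyses. One gives (B). The other shows that $G\to\bigoplus_vG_v$ preserves joins and is a so-called controlled map. Nica amenability and (D) are then deduced from two results of Laca and Raeburn [LR, Proposition 6.6 and Theorem 3.7].

Several parts have since been generalised.

- Fountain and Kambites [FK, Theorem 2.6] showed that graph products of monoids preserve the least common multiple property. This gives joins of elements of $P$, whereas (A) concerns all of $G$.
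- X. Li [L, §9] showed that graph products preserve his independence and Toeplitz conditions.
- An Huef, Nucinkis, Sehnem and Yang [HNSY, Theorem 5.25 and Corollary 5.27] treated weak quasi-lattice orders and proved nuclearity. They again use a recursion for joins and a controlled map.

The simplest route to Nica amenability that I know of applies when the graph is finite and every $P_v=\mathbb N$. In that case Dor-On and B. Li [DL] embed $P$ in a product of free monoids, and hence, by Hochster's theorem [H], in an amenable group. Such an embedding implies Nica amenability [CELY, Theorem 5.6.44]. This route does not treat general factors, nor parts (A) and (B).

### What is new

The proof below has three steps that replace the combinatorics of [CL].

1. The initial $v$-syllable, called the *head* here, is order preserving on the whole group $G$. We read it off from an ordinary free product. This reduces (A) to joins in $P$ in a few lines.
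2. Normal ordering in the representation $T\oplus V$ proves at once that joins exist in $P$ and that $V$ is covariant. Only joins of letters have to be computed.
3. One wreath product records all the heads, and so embeds $P$ in an amenable group. This removes the controlled map and the analysis of its fixed-point algebra. To my knowledge the embedding is new for general factors.

The head is the syllable $x_I$ of [CL], and its monotonicity on $P$ is their Lemma 11(i). The semidirect products we use are variants of the classical Magnus embedding, and the strategy of embedding $P$ in an amenable group is that of [H, CELY, DL]. The analytic result in Section 5 is known, but we prove it in full so that no work is hidden in a citation.

Beyond basic C\*-algebra theory, we use only the normal form in a free product of groups, Følner's condition, and the closure of amenable groups under direct sums and extensions.

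## 2. Heads

Since $P_v\cap P_v^{-1}=\{1\}$,

$$
\text{a nonempty product of positive $v$-letters is never }1. \tag{1}
$$

A *positive word* is a word in positive letters. Let $\varphi_u:G\to G_u$ be the homomorphism that is the identity on $G_u$ and kills the other factors. It maps $P$ into $P_u$. By (1), it sends a positive word to $1$ exactly when the word has no $u$-letter. Hence $G_u$ embeds in $G$, $P\cap G_u=P_u$, and $P\cap P^{-1}=\{1\}$.

The *$v$-head* $\operatorname{hd}_v(X)\in P_v$ of a positive word $X$ is the product, in order, of those $v$-letters of $X$ that have no $u$-letter with $u\perp v$ anywhere to their left. These letters can be commuted to the front and multiplied together, so

$$
X=\operatorname{hd}_v(X)\,X', \tag{2}
$$

where $X'$ is obtained from $X$ by deleting them.

**Lemma 1.** *For each vertex $v$ there is an order-preserving map $h_v:G\to G_v$ such that:*

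*(a) if a shortest word for $g$ begins with a $v$-letter $s$, then $h_v(g)=s$;*

*(b) if $X$ is any positive word for $x\in P$, then $h_v(x)=\operatorname{hd}_v(X)$.*

*Proof.* Let $C$ be the subgroup generated by the $G_u$ with $u\sim v$. It commutes with $G_v$. Let $N$ be the free product of copies $G_v^{\,c}=\{s^c:s\in G_v\}$ of $G_v$, indexed by the cosets $c\in G/C$. The group $G$ acts on $N$ by $g\cdot s^c=s^{gc}$.

Since $C$ fixes $G_v^{\,C}$ pointwise, the assignments

$$
s\mapsto(s^C,1)\quad(s\in G_v),\qquad t\mapsto(1,t)\quad(t\in G_u,\ u\ne v)
$$

respect the defining relations of $G$. They give a homomorphism $G\to N\rtimes G$. Let $f(g)\in N$ be the first coordinate of the image of $g$.

Write a word for $g$ as $w_0s_1w_1\cdots s_kw_k$, where the $s_i$ are $v$-letters and the $w_i$ are possibly empty words without $v$-letters. Then

$$
f(g)=s_1^{c_1}\cdots s_k^{c_k},\qquad c_i=w_0\cdots w_{i-1}C. \tag{3}
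$$

Define $h_v(g)=s$ if the reduced form of $f(g)$ in $N$ begins with a syllable $s^C$, and $h_v(g)=1$ otherwise.

*Order preservation.* It suffices to show $h_v(g)\le h_v(gp)$ for a positive letter $p$. If $p\notin G_v$, then $f(gp)=f(g)$. Otherwise $f(gp)=f(g)p^c$ for some $c$. Right multiplication by $p^c$ can affect the first syllable only if $f(g)\in G_v^{\,c}$. In that case $h_v(gp)=h_v(g)p$ if $c=C$, and $h_v(gp)=h_v(g)=1$ if $c\ne C$.

*(a)* Here $w_0$ is empty, so $c_1=C$. For $0<i<k$ we have $w_i\notin C$, since otherwise $s_iw_is_{i+1}=(s_is_{i+1})w_i$ would shorten the word. Thus $c_i\ne c_{i+1}$, and (3) is already reduced.

*(b)* For a positive word, (1) shows that the reduced form of (3) is obtained by merging runs with equal $c_i$. Applying the maps $\varphi_u$, we see that $c_i=C$ exactly when $w_0\cdots w_{i-1}$ has no $u$-letter with $u\perp v$. These indices form a possibly empty initial run, and the corresponding $s_i$ are the letters of the head. ∎

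By (b) and (2), $1\le h_v(x)\le x$ for $x\in P$. Also $h_v$ preserves order and is the identity on $G_v$. Therefore

$$
s\le x\iff s\le h_v(x)\qquad(s\in G_v,\ x\in P). \tag{4}
$$

## 3. Embedding the cone

Let $M$ be the monoid free product of the $P_v$, modulo the relations that $P_u$ commutes with $P_v$ when $u\sim v$. Identity (2) already holds in $M$.

**Lemma 2.** *(a) The natural map $M\to P$ is an isomorphism.*

*(b) If each $P_v$ embeds in an amenable group $K_v$, then $P$ embeds in an amenable group.*

*Proof.* We first show that a homomorphism $\psi$ from $M$ to a group is injective whenever $\psi(X)$ determines all the heads of the positive word $X$.

Suppose $\psi(X)=\psi(Y)$, and induct on the total length of $X$ and $Y$. If both are empty there is nothing to prove. Otherwise one of them begins with a $v$-letter, for some $v$. By (2), $X=aX'$ and $Y=aY'$ in $M$, where $a$ is their common $v$-head and $X',Y'$ have smaller total length. Cancelling $\psi(a)$ gives $\psi(X')=\psi(Y')$. So $X'=Y'$ in $M$, and hence $X=Y$ in $M$.

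By Lemma 1(b), this criterion applies to $M\to G$, which proves (a).

For (b), let $D=\bigoplus_uK_u$, and let $D_v$ be the sum of the $K_u$ with $u=v$ or $u\sim v$. Form the wreath product

$$
H=\Bigl(\bigoplus_v\ \bigoplus_{c\in D/D_v}K_v\Bigr)\rtimes D,
$$

where $D$ acts by translating the cosets $c$. It is an extension of one direct sum of amenable groups by another, so it is amenable.

For $a\in P_v$, let $\hat a$ be the copy of $a$ in the summand indexed by $(v,D_v)$, and put $\psi(a)=(\hat a,a)$. The subgroup $K_u$ of $D$ fixes this summand pointwise if $u=v$ or $u\sim v$. So $\psi$ is multiplicative on each $P_v$ and respects the commutation relations. It therefore extends to a homomorphism $M\to H$.

In $\psi(a_1\cdots a_n)$, a positive $v$-letter $a_i$ contributes the factor $a_i$ to the summand indexed by $(v,\,a_1\cdots a_{i-1}D_v)$. By (1), this coset is $D_v$ exactly when none of $a_1,\dots,a_{i-1}$ is a $u$-letter with $u\perp v$. Thus the $(v,D_v)$-coordinate of $\psi(X)$ is $\operatorname{hd}_v(X)$, and $\psi$ is injective. ∎

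## 4. Proof of (A) and (B)

In any isometric representation,

$$
\begin{aligned}
E_xE_y=0&\iff V_x^*V_y=0,\\
E_xE_y=E_z&\iff V_x^*V_y=V_cV_d^*\qquad\text{when }z=xc=yd.
\end{aligned} \tag{5}
$$

To pass from left to right, multiply by $V_x^*$ on the left and $V_y$ on the right. To go back, multiply by $V_x$ and $V_y^*$.

For positive letters $a\in P_u$ and $b\in P_v$, we have

$$
aP\cap bP=\begin{cases}(a\vee b)P&\text{if }u=v,\\ abP=baP&\text{if }u\sim v,\\ \varnothing&\text{if }u\perp v.\end{cases} \tag{6}
$$

In the first line the join is taken in $G_v$, and the set is empty if that join does not exist. This line is immediate from (4). For the other two, let $y\in P$. If $u\sim v$, then $h_v(ay)=h_v(y)$, so by (4) we have $b\le ay$ if and only if $b\le y$. If $u\perp v$, then $h_v(ay)=1$, so $b\not\le ay$.

By (5) and (6), $T$ restricts to a compatible family. By Lemma 2(a), every compatible family extends uniquely to an isometric representation of $P$.

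**Lemma 3.** *Let $V$ be the isometric representation of $P$ given by a compatible family, and let $x,y\in P$. Then either $xP\cap yP=\varnothing$ and $E_xE_y=0$, or there is $z\in P$ with $xP\cap yP=zP$ and $E_xE_y=E_z$.*

*Proof.* The representation $W=T\oplus V$ also comes from a compatible family. So for positive letters $a,b$, the operator $W_a^*W_b$ is either $0$ or $W_{b'}W_{a'}^*$, where each of $a',b'$ is a positive letter or $1$. (For letters at the same vertex, use (5).)

Expand $W_x^*W_y$ into letters. Apply this rule wherever a starred factor immediately precedes an unstarred one, discarding identity factors. Each step either gives $0$ or lowers the number of pairs consisting of a starred factor and a later unstarred factor. Hence

$$
W_x^*W_y=0\qquad\text{or}\qquad W_x^*W_y=W_cW_d^*\ \text{ for some }c,d\in P .
$$

The resulting identity holds for both summands $T$ and $V$.

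In the first case it gives $xP\cap yP=\varnothing$ and $E_xE_y=0$. In the second case, the projection onto $\ell^2(xP\cap yP)$ is

$$
T_xT_x^*T_yT_y^*=T_{xc}T_{yd}^* .
$$

This diagonal operator sends $\delta_{yd}$ to $\delta_{xc}$, so $xc=yd$. Call this element $z$. Then $xP\cap yP=zP$, and $E_xE_y=E_z$ by (5). ∎

**Proof of (A).** Put $\Omega(g)=P\cap gP$. By left invariance, it suffices to show that each $\Omega(g)$ is empty or of the form $zP$, necessarily with $z\in P$.

For $s\in G_v$, (4) gives $\Omega(s)=(s\vee1)P$ if $s\vee 1$ exists in $G_v$, and $\Omega(s)=\varnothing$ otherwise.

Now induct on word length. Write $g=sg'$, where $s\in G_v$ is the first letter of a shortest word for $g$. For every $x\in\Omega(g)$, Lemma 1 gives

$$
s=h_v(g)\le h_v(x)\le x .
$$

Thus $\Omega(g)\subseteq sP$, and

$$
\Omega(g)=P\cap sP\cap sg'P=s\bigl(\Omega(s^{-1})\cap\Omega(g')\bigr).
$$

Both $\Omega(s^{-1})$ and $\Omega(g')$ have the required form. By Lemma 3 with $V=T$, so does their intersection, and hence so does $\Omega(g)$. ∎

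**Proof of (B).** The unique extension of a compatible family is covariant by Lemma 3. Conversely, a covariant representation of $P$ restricts to a compatible family by (5) and (6). ∎

## 5. Proof of (C) and (D)

Part (a) of the next result is a case of [CELY, Theorem 5.6.44]. We prove it by the conditional expectation method of [N, §4]. Given (a), part (b) is [LR, Theorem 3.7].

**Proposition 4.** *Let $(G,P)$ be any quasi-lattice ordered group with an injective homomorphism $\psi$ from $P$ to an amenable group $H$.*

*(a) $\pi_T$ is faithful.*

*(b) For covariant $V$, the representation $\pi_V$ is faithful if and only if $\prod_{x\in F}(1-V_xV_x^*)\neq0$ for every finite $F\subseteq P\setminus\{1\}$.*

*Proof.* Represent $\mathcal A=C^*(G,P)$ faithfully and unitally on a Hilbert space $\mathcal K$. Let $U_x$ be its generating isometries and put $e_x=U_xU_x^*$. By (5), the sums

$$
b=\sum_{x,y\in S}\beta_{x,y}\,U_xU_y^*\qquad(S\subseteq P\text{ finite},\ 1\in S,\ \beta_{x,y}\in\mathbb C) \tag{7}
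$$

form a dense \*-subalgebra of $\mathcal A$.

*(a)* Let $\lambda$ be the left regular representation of $H$. The map $x\mapsto U_x\otimes\lambda_{\psi(x)}$ is covariant, so it induces a representation $\rho$ of $\mathcal A$ on $\mathcal K\otimes\ell^2(H)$.

For a unit vector $\eta\in\ell^2(H)$, let $\Phi_\eta(b)$ be the compression of $\rho(b)$ to $\mathcal K\otimes\eta\cong\mathcal K$. Then $\Phi_\eta$ is a linear contraction, and

$$
\Phi_\eta(U_xU_y^*)=\langle\lambda_{\psi(x)\psi(y)^{-1}}\eta,\eta\rangle\,U_xU_y^* . \tag{8}
$$

Let $\eta$ run through the normalised indicator functions of a Følner net. The coefficients in (8) tend to $1$, so $\Phi_\eta(b)\to b$ for every $b\in\mathcal A$. Hence $\rho$ is faithful.

Next take $\eta=\delta_h$ with $h\in H$. By (8), the map $\Phi=\Phi_{\delta_h}$ does not depend on $h$. Since $\psi$ is injective, $\Phi$ sends the sum (7) to $\sum_{x\in S}\beta_{x,x}e_x$. We claim that

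$$
\|\Phi(b)\|\le\|\pi_T(b)\|\qquad(b\in\mathcal A). \tag{9}
$$

It suffices to treat $b$ as in (7). The $e_x$ are commuting projections, so the C\*-algebra they generate has a character $\chi$ with $|\chi(\Phi(b))|=\|\Phi(b)\|$. Let $S'=\{x\in S:\chi(e_x)=1\}$.

The character $\chi$ takes the value $1$ on $\prod_{x\in S'}e_x$. This product is therefore nonzero, so by covariance $S'$ has a join $z$ and the product is $e_z$. If $x\in S$ and $x\le z$, then $e_x\ge e_z$, so $x\in S'$. Thus $S'=\{x\in S:x\le z\}$.

On the other hand, $\langle T_xT_y^*\delta_z,\delta_z\rangle$ is $1$ if $x=y\le z$, and $0$ otherwise. Therefore

$$
\chi(\Phi(b))=\sum_{x\in S,\ x\le z}\beta_{x,x}=\langle\pi_T(b)\delta_z,\delta_z\rangle ,
$$

which proves (9).

Now let $b\in\mathcal A$ satisfy $\pi_T(b)=0$. By (9), $\Phi(b^*b)=0$, so

$$
\|\rho(b)(\xi\otimes\delta_h)\|^2=\langle\Phi(b^*b)\xi,\xi\rangle=0\qquad(\xi\in\mathcal K,\ h\in H).
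$$

Hence $\rho(b)=0$, and so $b=0$.

*(b)* The condition is necessary, because $\prod_{x\in F}(1-e_x)$ is nonzero in $\mathcal A$: its image under $\pi_T$ fixes $\delta_1$.

Conversely, assume the condition. Given $b$ as in (7), choose a unit vector $\xi$ in the range of $\prod_{x\in S\setminus\{1\}}(1-V_xV_x^*)$. For $x\in S\setminus\{1\}$ we have $V_x^*\xi=0$ and $T_x^*\delta_1=0$. So

$$
\langle\pi_V(b)\xi,\xi\rangle=\beta_{1,1}=\langle\pi_T(b)\delta_1,\delta_1\rangle .
$$

By density, $|\langle\pi_T(b)\delta_1,\delta_1\rangle|\le\|\pi_V(b)\|$ for all $b\in\mathcal A$.

If $\pi_V(b)=0$, apply this inequality to $U_x^*bU_y$. It gives $\langle\pi_T(b)\delta_y,\delta_x\rangle=0$ for all $x,y\in P$. Thus $\pi_T(b)=0$, and $b=0$ by (a). ∎

**Proof of (C).** Combine Lemma 2(b) with Proposition 4(a). ∎

**Proof of (D).** Each $x\in P\setminus\{1\}$ lies above a positive letter $a$, and then $1-E_x\ge1-E_a$. All these projections commute, so the condition in Proposition 4(b) need only be checked on positive letters. If $V$ and $W$ both satisfy it, then $\pi_W\circ\pi_V^{-1}$ is an isomorphism between the C\*-algebras they generate, and it sends $V_x$ to $W_x$. ∎

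## 6. Right-angled Artin groups

**Corollary** ([CL, Theorem 24]). *Let $(G,P)$ be the graph product of copies of $(\mathbb Z,\mathbb N)$. Let $(S_v)$ be isometries, indexed by the vertices, such that*

$$
S_uS_v=S_vS_u\ \text{ and }\ S_u^*S_v=S_vS_u^*\quad\text{if }u\sim v,
\qquad\quad S_u^*S_v=0\quad\text{if }u\perp v .
$$

*They define a covariant representation of $P$. The induced representation of $C^*(G,P)$ is faithful if and only if $\prod_{v\in F}(1-S_vS_v^*)\ne0$ for every finite set $F$ of vertices. Any two families with this property generate canonically isomorphic C\*-algebras.*

*Proof.* The representations $n\mapsto S_v^n$ are covariant because $\mathbb N$ is totally ordered, and they form a compatible family. Apply (B) and (D), noting that $1-S_v^nS_v^{*n}\ge1-S_vS_v^*$ for $n\ge1$. ∎

## References

[CL] J. Crisp and M. Laca, *On the Toeplitz algebras of right-angled and finite-type Artin groups*, J. Austral. Math. Soc. 72 (2002), 223–245. arXiv:math/9907026.

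[CELY] J. Cuntz, S. Echterhoff, X. Li and G. Yu, *K-Theory for Group C\*-Algebras and Semigroup C\*-Algebras*, Oberwolfach Seminars 47, Birkhäuser, 2017.

[DL] A. Dor-On and B. Li, *A Nica-amenable submonoid of a group which fails to embed in an amenable group*, arXiv:2609.12187 (2026).

[FK] J. Fountain and M. Kambites, *Graph products of right cancellative monoids*, J. Aust. Math. Soc. 87 (2009), 227–252.

[G] E. R. Green, *Graph products of groups*, Ph.D. thesis, University of Leeds, 1990.

[H] M. Hochster, *Subsemigroups of amenable groups*, Proc. Amer. Math. Soc. 21 (1969), 363–364.

[HNSY] A. an Huef, B. Nucinkis, C. F. Sehnem and D. Yang, *Nuclearity of semigroup C\*-algebras*, J. Funct. Anal. 280 (2021). arXiv:1910.04898.

[LR] M. Laca and I. Raeburn, *Semigroup crossed products and the Toeplitz algebras of nonabelian groups*, J. Funct. Anal. 139 (1996), 415–440.

[L] X. Li, *Semigroup C\*-algebras*, arXiv:1707.05940 (2017).

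[N] A. Nica, *C\*-algebras generated by isometries and Wiener–Hopf operators*, J. Operator Theory 27 (1992), 17–52.
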